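\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\veps}{\varepsilon}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\wT}{\widehat{T}}

\newtheorem{defn}{Definition}[section]
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{qn}[defn]{Question}
\newtheorem{rem}[defn]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Bernoulli Splittings under Kakutani Equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We answer two questions on Kakutani equivalence from Austin's paper on the weak Pinsker property. We prove that no transformation induced by the $T,T^{-1}$ transformation is the product of a zero entropy system and a Bernoulli shift. By a randomised cut-and-stack procedure, we also construct a system all of whose ergodic extensions have this property. Finally, we show that a Bernoulli factor of finite entropy can be cancelled from a Kakutani equivalence between aperiodic systems of equal entropy, including entropy zero.
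\end{abstract}

\maketitle

\section{Introduction}

A basic aim of entropy theory is to separate a measure-preserving system into a deterministic part and a random part. Let us say that an ergodic automorphism \emph{splits} if it is isomorphic to $Z\times B$, where $Z$ has zero entropy and $B$ is a Bernoulli shift. Ornstein's non-Bernoulli $K$-automorphisms \cite{Orn74} do not split. What holds in general is Thouvenot's weak Pinsker property, proved by Austin \cite{Aus18}: such a decomposition exists if $Z$ is only required to have entropy below a prescribed $\veps>0$.

One may hope to reach $\veps=0$ by allowing a change of time. Two ergodic automorphisms are \emph{Kakutani equivalent} if they have isomorphic induced maps \cite{Kak43}. The theory of this relation was developed by Feldman \cite{Fel76}, Katok \cite{Kat77}, and Ornstein, Rudolph and Weiss \cite{ORW82}, with loosely Bernoulli systems in the role of Bernoulli shifts.

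Inducing can create factors of zero entropy, and so it can remove the usual obstructions to splitting. Consider the skew product $(\omega,z)\mapsto(\sigma\omega,Z^{\omega_0}z)$ over the Bernoulli shift $\sigma$ on $\{0,1\}^\ZZ$. For a suitable $Z$ of zero entropy, this is a $K$-automorphism which is not even loosely Bernoulli \cite{Fel76}. Yet the map it induces on $\{\omega_0=1\}$ splits. The following is \cite[Question 16.3]{Aus18}.

\begin{qn}\label{qn:split}
Does every ergodic automorphism induce an automorphism that splits?
\end{qn}

We show that the answer is negative, and that a classical system is a counterexample. The \emph{$T,T^{-1}$ transformation}, or random walk in random scenery, is the map
\[Q(\omega,s)=(\sigma\omega,\sigma^{\omega_0}s)\]
on $\{-1,1\}^\ZZ\times\{0,1\}^\ZZ$, where all coordinates are independent and uniform. It is a $K$-automorphism, and Kalikow \cite{Kal82} proved that it is not loosely Bernoulli. His theorem rules out an equivalence with $Z\times B$ when $Z$ is loosely Bernoulli. We prove that no other $Z$ can occur.

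\begin{thm}\label{thm:scenery}
If an ergodic automorphism is Kakutani equivalent to $Q$, then each of its zero entropy factors is loosely Bernoulli. Consequently, no automorphism Kakutani equivalent to $Q$ splits.
\end{thm}

Our second counterexample does not rely on Kalikow's theorem, and the obstruction it carries survives in every extension.

\begin{thm}\label{thm:stacks}
There is an ergodic automorphism of finite entropy none of whose ergodic extensions is Kakutani equivalent to an automorphism that splits.
\end{thm}

\begin{rem}
By taking ergodic joinings with this example, we see that every ergodic automorphism is a factor of a counterexample to Question~\ref{qn:split}.
\end{rem}

We next turn from existence to uniqueness. Thouvenot \cite{Tho08} deduced from the weak Pinsker property that a Bernoulli shift $B$ of finite entropy can be cancelled from an isomorphism $T\times B\cong T'\times B$; see also \cite[Proposition 16.1]{Aus18}. The analogous problem below is \cite[Question 16.2]{Aus18}, where it is noted to be open even for $T$ and $T'$ of zero entropy.

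\begin{qn}\label{qn:cancel}
If $T\times B$ and $T'\times B$ are Kakutani equivalent, must $T$ and $T'$ be Kakutani equivalent?
\end{qn}

Some degenerate cases have to be excluded. A finite rotation, an irrational rotation and $B$ itself are pairwise inequivalent, while their products with $B$ are equivalent \cite{ORW82}. We therefore assume that $T$ and $T'$ are aperiodic and have equal entropy. In Thouvenot's theorem, equality of the entropies follows from the hypothesis.

\begin{thm}\label{thm:cancel}
Let $T,T'$ be aperiodic ergodic automorphisms, and let $B,B'$ be Bernoulli shifts such that $T\times B$ and $T'\times B'$ are Kakutani equivalent. Then $T$ and $T'$ are Kakutani equivalent in each of the following cases:
\begin{enumerate}[label=(\roman*)]
\item\label{cancel.1} $h(T)=h(T')=0$;
\item\label{cancel.2} $h(T)=h(T')\in(0,+\infty]$ and $h(B)=h(B')<+\infty$.
\end{enumerate}
\end{thm}

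In particular, when a Kakutani class does contain a product $Z\times B$ with $Z$ aperiodic of zero entropy, it determines the class of $Z$. Part~\ref{cancel.1} is the main content of the theorem. Part~\ref{cancel.2} is a short deduction from the theorems of Austin and Thouvenot, in the manner of the isomorphism case.

\medskip

Our approach has parallels with Takeda's work on sequence entropy \cite{Tak26}, which builds on Ornstein's random spacers \cite{Orn72}. There, independent binary choices are made between the slices of each tower. They carry almost no entropy per unit of time. However, the displacement they accumulate makes widely spaced observations nearly independent, so they carry a definite amount of entropy per observation. Hoeffding's inequality then allows one typical sample of the choices to be fixed, and upper bounds are obtained by counting words in terms of spacers.

We work with observations of long blocks instead of single symbols. A Kakutani equivalence amounts to an insertion of spacers. Counting their effect shows that a zero entropy factor of an equivalent system still has almost no entropy per observation, provided that we observe it every $N$ steps and allow a timing error of $o(N)$. The systems in Theorems~\ref{thm:scenery} and~\ref{thm:stacks} have randomness which is visible to such observations at arbitrarily large scales. For Theorem~\ref{thm:cancel}, we view the given equivalence as a random insertion of spacers into $T$, and we fix a typical sample of it.

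Three ideas are borrowed from other work. The separation estimate in Section~\ref{sec:stacks} is of the kind introduced in \cite{Fel76}. The use of concentration for processes derived from a Bernoulli shift follows Marton and Shields \cite{MS94}. The category argument in Section~\ref{sec:cancel} is modelled on the Burton--Rothstein proof of Ornstein's theorem \cite{BR77}.

\subsection*{Structure of the paper:} Section~\ref{sec:prelim} contains notation and the results that we quote. Section~\ref{sec:tools} proves a concentration estimate and the upper bound for sparse observations. Theorems~\ref{thm:scenery}, \ref{thm:stacks} and~\ref{thm:cancel} are proved in Sections~\ref{sec:scenery}, \ref{sec:stacks} and~\ref{sec:cancel} respectively.

\section{Preliminaries}\label{sec:prelim}

\subsection{Words and entropy}\label{ssec:words}

All automorphisms act on standard probability spaces. For a finite alphabet $\Sigma$, let $\Sigma^*$ be the set of finite words, including the empty word. A \emph{subword} consists of consecutive letters. Write $|u|$ for the length of $u$ and $\Lambda(u,v)$ for the length of a longest common subsequence of $u$ and $v$. Then
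\[d(u,v)=|u|+|v|-2\Lambda(u,v)\]
is the least number of insertions and deletions that turn $u$ into $v$. It is an unnormalised form of the $\bar f$ metric, and $d(uv,u'v')\le d(u,u')+d(v,v')$.

Let $T$ be an ergodic automorphism of $(X,\mu)$. For $\phi:X\to\Sigma$, the word
\[\phi^{(n)}(x)=\phi(x)\phi(Tx)\cdots\phi(T^{n-1}x)\]
is the \emph{$\phi$-name} of $x$ of length $n$, and $h(T,\phi)=\lim_n\frac1nH(\phi^{(n)})$. We use two elementary facts.
\begin{enumerate}[label=(W\arabic*)]
\item\label{W1} Suppose that $h(T,\phi)=0$ and that $\rho\ll\mu$ is a probability measure. Then there are sets of $e^{o(n)}$ words which contain $\phi^{(n)}$ with $\rho$-probability tending to $1$. In particular $H_\rho(\phi^{(n)})=o(n)$.
\item\label{W2} Suppose that $v:X\to\Sigma^*$ satisfies $\int|v|\,d\mu<\infty$, and fix an increasing sequence of $\sigma$-algebras that generates. For each $\veps>0$ there is a finite-valued $\bar v:X\to\Sigma^*$, measurable with respect to one of them, such that $\int d(v,\bar v)\,d\mu<\veps$.
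\end{enumerate}
The first follows from the Shannon--McMillan theorem. For the second, replace the long values of $v$ by the empty word and approximate the finitely many level sets that remain.

\subsection{Kakutani equivalence as an insertion of spacers}\label{ssec:spacers}

Let $(X,\mu,T)$ and $(X',\mu',T')$ be ergodic and Kakutani equivalent. They are towers over a common induced map, with height functions $r$ and $r'$. The tower of height $r+r'$ over that map is an ergodic automorphism $R$ of $X\sqcup X'$ which induces $T$ on $X$ and $T'$ on $X'$. Seen from $X$, the points of $X'$ are spacers.

For $x\in X$, let $\pi x$ be the first point of $X'$ on the forward $R$-orbit of $x$. Let $\ell(x)\ge0$ be the number of points of $X'$ between $x$ and $Tx$, and put $\ell_N=\sum_{i<N}\ell\circ T^i$. Then
\begin{equation}\label{eq:clock}
\pi T^Nx=(T')^{\ell_N(x)}\pi x,\qquad \pi_*\mu\ll\mu',\qquad \kappa:=\int\ell\,d\mu\in(0,\infty).
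\end{equation}
Exchanging the two systems defines $\pi'$, $\ell'$ and $\kappa'$. Note that $\pi'\pi x$ lies on the forward $T$-orbit of $x$.

\subsection{Results from the literature}\label{ssec:quoted}

Besides the standard theorems of Abramov, Krieger, Ornstein and Rokhlin, we use the following.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} Being loosely Bernoulli is an invariant of Kakutani equivalence. An ergodic automorphism $Z$ of zero entropy is loosely Bernoulli if and only if, for every finite-valued $\phi$ and two independent points $z_1,z_2$,
\[\tfrac1n\,d\big(\phi^{(n)}(z_1),\phi^{(n)}(z_2)\big)\to0\quad\text{in probability}.\]
In this case $Z\times B$ is loosely Bernoulli for every Bernoulli shift $B$. See \cite{Fel76,ORW82}. (For the last assertion, match the two $Z$-names and couple the independent coordinates so that they agree at the matched places.)
\item\label{F2} $Q$ is not loosely Bernoulli \cite{Kal82}.
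\item\label{F3} For every $\veps>0$, every ergodic automorphism is isomorphic to $T_1\times B_1$ with $h(T_1)<\veps$ and $B_1$ Bernoulli \cite{Aus18}.
\item\label{F4} Let $T_1$ be ergodic and $B$ be Bernoulli, both of finite entropy. Every factor of $T_1\times B$ that contains the first coordinate is isomorphic to the product of $T_1$ with a Bernoulli shift, possibly trivial \cite{Tho75}.
\item\label{F5} Let $\psi$ be a function of $n$ independent variables which changes by at most $C$ when one variable is changed. Then each of $\PP(\psi-\EE\psi\ge t)$ and $\PP(\psi-\EE\psi\le-t)$ is at most $\exp(-2t^2/(nC^2))$. This is McDiarmid's extension of Hoeffding's inequality \cite{McD89}.
\end{enumerate}

\section{Concentration and sparse observations}\label{sec:tools}

We first consider spacers that are driven by a Bernoulli shift. Once the other coordinate is fixed, the word that they spell is concentrated with respect to $d$.

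\begin{prop}\label{prop:concentration}
Let $Z$ be an ergodic automorphism of $Y$, let $B$ be the shift on a product space $(\Omega,\PP)$, and put $W=Z\times B$. Let $v:Y\times\Omega\to\Sigma^*$ have integrable length, and define the concatenation
\[V_N=v\,(v\circ W)\cdots(v\circ W^{N-1}).\]
For every $\veps>0$ there are $c>0$ and sets $G_N\subseteq Y\times\Omega$ of measure tending to $1$ with the following property for all large $N$. If $z\in Y$, and $E,E'\subseteq\{\omega:(z,\omega)\in G_N\}$ both have measure at least $e^{-cN}$, then
\[d\big(V_N(z,\omega),V_N(z,\omega')\big)\le\veps N\quad\text{for some }\omega\in E,\ \omega'\in E'.\]
\end{prop}

\begin{proof}
By \ref{W2}, there is a function $\bar v$ of $z,\omega_{-m},\dots,\omega_m$ with $|\bar v|\le M$ and $\int d(v,\bar v)<\veps/4$, for some $m,M\ge1$. Define $\bar V_N$ from $\bar v$, and let
\[G_N=\Big\{\sum_{i<N}d(v,\bar v)\circ W^i\le\veps N/4\Big\}.\]
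The measure of $G_N$ tends to $1$ by the ergodic theorem, and $d(V_N,\bar V_N)\le\veps N/4$ on $G_N$.

Suppose that the conclusion fails for $z,E,E'$, and put
\[\psi(\omega)=\min_{\omega''\in E}d\big(\bar V_N(z,\omega),\bar V_N(z,\omega'')\big).\]
Then $\psi=0$ on $E$ and $\psi>\veps N/2$ on $E'$. Thus either $\psi\le\EE\psi-\veps N/4$ on $E$, or $\psi\ge\EE\psi+\veps N/4$ on $E'$. The function $\psi$ depends on $N+2m$ coordinates, each of which changes it by at most $C=2M(2m+1)$. For $N\ge m$, \ref{F5} shows that one of $E,E'$ has measure at most $\exp(-\veps^2N/(24C^2))$. Hence $c=\veps^2/(25C^2)$ has the required property.
\end{proof}

Now return to the setting of Subsection~\ref{ssec:spacers}, and observe a zero entropy process of $T'$ at the $T$-times $0,N,2N,\dots$. The exact number of spacers between two observations may carry a great deal of information. We discard it by delaying each observation slightly, so that the $T'$-time between observations is nearly always the same.

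\begin{prop}\label{prop:sampling}
Put $n_N=\lfloor\kappa N\rfloor$. There are positive integers $D_N=o(N)$ and numbers $\eta_N\to0$ with the following property. Equip $X\times\{0,\dots,D_N-1\}$ with the product of $\mu$ and the uniform measure, and with the automorphism
\[\wT_N(x,u)=\big(T^Nx,\ (u+n_N-\ell_N(x))\bmod D_N\big).\]
If $f$ is any finite-valued function on $X'$ with $h(T',f)=0$, then the function $\hat f(x,u)=f((T')^u\pi x)$ satisfies
\[h(\wT_N,\hat f)\le\eta_N.\]
\end{prop}

\begin{proof}
By the ergodic theorem, $a_N=\int|\ell_N-n_N|\,d\mu=o(N)$. Choose $D=D_N=o(N)$ with $a_N/D_N\to0$, and define
\[J(x,u)=\left\lfloor\frac{u+n_N-\ell_N(x)}{D}\right\rfloor.\]
For fixed $x$, the function $J(x,\cdot)$ does not change sign and has mean $(n_N-\ell_N(x))/D$. Hence $\EE|J|=a_N/D_N\to0$. For every $a>0$ we have
\[H(J)\le a\,\EE|J|+\log\sum_{k\in\ZZ}e^{-a|k|},\]
so $\eta_N:=H(J)\to0$.

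Fix $N$ and $f$. Write $\wT_N^j(x,u)=(T^{jN}x,u_j)$ and $t_j=\ell_{jN}(x)+u_j$. By \eqref{eq:clock},
\[\hat f\circ\wT_N^j=f\big((T')^{t_j}\pi x\big),\qquad t_0=u,\qquad t_{j+1}-t_j=n_N-D\cdot J\circ\wT_N^j.\]
With probability tending to $1$ as $L\to\infty$, all of $t_0,\dots,t_{L-1}$ lie in $[0,M)$, where $M=\lceil2\kappa NL\rceil$. On this event, the word $(\hat f\circ\wT_N^j)_{j<L}$ is determined by $u$, by $(J\circ\wT_N^j)_{j<L}$ and by $f^{(M)}(\pi x)$. The last variable has entropy $o(L)$ by \ref{W1}. The exceptional event also contributes $o(L)$, since $f$ is finite-valued. So the word has entropy at most $\log D+L\eta_N+o(L)$.
\end{proof}

\begin{rem}
The bound $\eta_N$ does not depend on $f$, or even on the number of its values. In both applications $f$ will vary with $N$.
\end{rem}

\section{Random walk in random scenery}\label{sec:scenery}

\subsection{Context and outline of proof}

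Let $T=Q$, let $T'$ be Kakutani equivalent to it, and use the notation of Subsection~\ref{ssec:spacers}. For $t\ge0$, let $\cP_t$ be the $\sigma$-algebra generated by the scenery $s$ and the steps $\omega_i$ with $i<t$. Then $\cP_t=T^{-t}\cP_0$.

Consider the word which a zero entropy process of $T'$ spells during the $T$-times $[KN,(K+1)N)$, where $K$ is large and $N$ is much larger. Proposition~\ref{prop:sampling} will show that this word hardly changes when the future of the walk is resampled. On the other hand, the two walks are then at distance of order $\sqrt{KN}$, and each explores a region of size of order $\sqrt N$. They therefore read independent pieces of scenery. It follows that two independent words are close, which is the criterion in \ref{F1}.

\subsection{The proof}

\begin{proof}[Proof of Theorem~\ref{thm:scenery}]
Let $\phi$ be a finite-valued function on $X'$ with $h(T',\phi)=0$. Put $f_N=\phi^{(n_N)}$, so that $h(T',f_N)=0$, and let $\hat f_N$ and $\wT=\wT_N$ be as in Proposition~\ref{prop:sampling}. We use the bounded metric $d_N=\min\{1,d/N\}$. Fix $\veps>0$ and $K\ge1$.

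\medskip
\noindent\emph{Step 1: a local approximation.}
Let $v(x)$ be the $\phi$-name of $\pi x$ of length $\ell(x)$. By \eqref{eq:clock}, the word $v(x)\cdots v(T^{N-1}x)$ is the $\phi$-name of $\pi x$ of length $\ell_N(x)$. Its $d$-distance from each of $f_N(\pi x)$ and $\hat f_N(x,u)$ is at most $|\ell_N(x)-n_N|+2D_N$, which has mean $o(N)$.

By \ref{W2}, choose $\bar v$ depending only on the coordinates $\omega_i,s_i$ with $|i|\le m$, such that $\int d(v,\bar v)\,d\mu<\veps$. Define
\[U(x)=\bar v(T^mx)\,\bar v(T^{m+1}x)\cdots\bar v(T^{N-m-1}x).\]
This word depends only on $\omega_0,\dots,\omega_{N-1}$ and on the scenery within distance $m$ of the sites visited up to time $N$. For all large $N$,
\begin{equation}\label{eq:local}
\EE\,d_N(U,f_N\circ\pi)\le2\veps,\qquad \EE\,d_N(U,\hat f_N)\le2\veps.
\end{equation}

\medskip
\noindent\emph{Step 2: resampling the future.}
Put $F=\hat f_N\circ\wT^K$. We claim that the conditional mutual information satisfies
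\begin{equation}\label{eq:info}
I\big(F;\cP_{(K+1)N}\mid\cP_0\big)\le(K+1)\eta_N.
\end{equation}
Let $\Theta=(\hat f_N\circ\wT^j)_{0\le j<L+K}$. For each $0\le j<L$, stationarity shows that the left side of \eqref{eq:info} equals
\[I\big(F\circ\wT^j;\cP_{(j+K+1)N}\mid\cP_{jN}\big)\le H(\Theta\mid\cP_{jN})-H(\Theta\mid\cP_{(j+K+1)N}).\]
The sum of the right sides over $j<L$ telescopes to at most $(K+1)H(\Theta)$. Dividing by $L$ and letting $L\to\infty$, we obtain \eqref{eq:info} from Proposition~\ref{prop:sampling}.

Given $x=(\omega,s)$, let $x^*=(\omega^*,s)$, where $\omega_i^*=\omega_i$ for $i<0$ and the $\omega^*_i$ with $i\ge0$ are new independent signs. The left side of \eqref{eq:info} is the relative entropy between the laws of
\[\big(s,(\omega_i)_{i<(K+1)N},F(x,u)\big)\quad\text{and}\quad\big(s,(\omega^*_i)_{i<(K+1)N},F(x,u)\big).\]
By Pinsker's inequality, the total variation distance between these laws tends to $0$ as $N\to\infty$. The word $U\circ T^{KN}$ is $\cP_{(K+1)N}$-measurable, and $\EE\,d_N(U(T^{KN}x),F)\le2\veps$ by \eqref{eq:local}. Hence $\EE\,d_N(U(T^{KN}x^*),F)\le2\veps+o(1)$, and
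\begin{equation}\label{eq:resample}
\EE\,d_N\big(U(T^{KN}x),U(T^{KN}x^*)\big)\le4\veps+o(1).
\end{equation}

\medskip
\noindent\emph{Step 3: the two words are nearly independent.}
Let $S_t=\omega_0+\dots+\omega_{t-1}$ and $\rho=\max_{0\le i\le N}|S_{KN+i}-S_{KN}|$, and define $S_t^*,\rho^*$ from $\omega^*$. The word $U(T^{KN}x)$ reads $s$ only in the interval with centre $S_{KN}$ and radius $\rho+m$, and similarly for $x^*$. These two intervals meet only if
\[|S_{KN}-S^*_{KN}|\le\rho+\rho^*+2m.\]
The difference $S_{KN}-S^*_{KN}$ is a sum of $2KN$ independent signs, so it takes each value with probability at most $(2KN)^{-1/2}$. It is independent of $(\rho,\rho^*)$, and $\EE\rho\le2\sqrt N$ by Doob's inequality. For large $N$, the intervals therefore meet with probability at most
\[\frac{8\sqrt N+4m+1}{\sqrt{2KN}}\le\frac6{\sqrt K}.\]

Condition on two walks for which the intervals are disjoint. The pair of words in \eqref{eq:resample} then has the same law as it would if the second walk ran on an independent scenery. With independent sceneries and no conditioning, the pair consists of two independent copies of $U$, because the steps of the two walks during $[KN,(K+1)N)$ are independent. Thus, for independent $x_1,x_2\in X$, \eqref{eq:local} and \eqref{eq:resample} give
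\[\varlimsup_{N\to\infty}\EE\,d_N\big(f_N(\pi x_1),f_N(\pi x_2)\big)\le8\veps+\frac6{\sqrt K}.\]
As $\veps$ and $K$ are arbitrary, the limit is $0$.

\medskip
\noindent\emph{Step 4: conclusion.}
The sequence $n_N$ has bounded gaps. So $\frac1nd(\phi^{(n)}(y_1),\phi^{(n)}(y_2))\to0$ in probability with respect to $\pi_*\mu\times\pi_*\mu$. Moving $y_1$ and $y_2$ by fixed powers of $T'$ changes $d$ by a bounded amount, so the same holds for every translate of this measure by $(T')^i\times(T')^j$. Since $\pi_*\mu\ll\mu'$ and $T'$ is ergodic, $\mu'\times\mu'$ is absolutely continuous with respect to a countable convex combination of these translates. The convergence therefore holds for $\mu'\times\mu'$. By \ref{F1}, every zero entropy factor of $T'$ is loosely Bernoulli.

If $T'\cong Z\times B$ with $h(Z)=0$, it follows that $Z$ is loosely Bernoulli. By \ref{F1} so are $T'$ and $Q$, contrary to \ref{F2}.
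\end{proof}

\section{Stacks with random choices at every scale}\label{sec:stacks}

We now build a system in which every block of every stage carries its own coin toss. The outcome will be legible from a small portion of the block, even after many insertions and deletions. In a product $Z\times B$, Proposition~\ref{prop:concentration} forces such outcomes to be almost determined by $Z$, and Proposition~\ref{prop:sampling} shows that this is impossible.

\subsection{Choice of the stacking data}

For $n\ge0$, put $\beta_n=2^{-n-4}$ and $\gamma_n=\beta_{n+1}/4$. Let $C_n$ be a set of $16\gamma_n^{-2}$ \emph{colours}. A \emph{type} of stage $n$ is an element of $\Sigma_n=C_n\times\{0,1\}$, consisting of a colour and a \emph{bit}.

Let $q_n$ be a large multiple of $1/\gamma_n$, and choose independent uniformly random patterns $w(a)\in C_n^{q_n}$ for $a\in\Sigma_{n+1}$. For $a\ne a'$ and $k=\gamma_nq_n$,
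\[\PP\big(\Lambda(w(a),w(a'))\ge k\big)\le\binom{q_n}{k}^2|C_n|^{-k}\le\Big(\frac{e^2}{16}\Big)^k<2^{-k}.\]
When $q_n$ is large, a union bound allows us to fix patterns such that
\begin{equation}\label{eq:patterns}
\Lambda(w(a),w(a'))\le\gamma_nq_n\qquad\text{for all }a\ne a'\text{ in }\Sigma_{n+1}.
\end{equation}

Put $h_0=1$ and $h_{n+1}=q_nh_n$. The $0$-block of type $a\in\Sigma_0$ is the letter $a$. An \emph{$(n+1)$-block of type $a$} is any concatenation of $q_n$ $n$-blocks whose colours spell $w(a)$. Their bits are unrestricted.

\begin{prop}\label{prop:separation}
If $u$ and $u'$ are subwords of $n$-blocks of different types, then
\[d(u,u')\ge\tfrac34(|u|+|u'|)-2\beta_nh_n.\]
\end{prop}

\begin{proof}
Let $\alpha_n=\sum_{i<n}\beta_i\le1/8$. It suffices to show by induction that
\[\Lambda(u,u')\le\alpha_n(|u|+|u'|)+\beta_nh_n.\]
This is clear for $n=0$. Let $u,u'$ be subwords of $(n+1)$-blocks of types $a\ne a'$, and fix a common subsequence. Group its letters into runs according to the pair of $n$-blocks in which they lie. Different runs span disjoint subwords of $u$ and disjoint subwords of $u'$, and there are at most $(|u|+|u'|)/h_n+4$ runs. By the inductive hypothesis, the runs that join blocks of different colours have total length at most
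\[(\alpha_n+\beta_n)(|u|+|u'|)+4\beta_nh_n.\]

Among the other runs, choose a maximal family no two of which share a block. It gives a common subsequence of $w(a)$ and $w(a')$, so it has at most $\gamma_nq_n$ members by \eqref{eq:patterns}. By maximality, every run joining blocks of the same colour uses a block of this family. These runs thus have total length at most $2\gamma_nq_nh_n$. Since $q_n\ge16$, we have $4\beta_nh_n+2\gamma_nh_{n+1}\le\beta_{n+1}h_{n+1}$, which completes the induction.
\end{proof}

\subsection{The system}

A point $x$ of our system consists of nested partitions of $\ZZ$ into intervals of lengths $h_0,h_1,\dots$, together with a type in $\Sigma_n$ for each interval of stage $n$. We require that the colours of the $q_n$ subintervals of an interval of type $a\in\Sigma_{n+1}$ spell $w(a)$. These points form a compact space, on which the shift $T$ acts. Let $\phi(x)\in\Sigma_0$ be the type of $\{0\}$, and let $b_n(x)$ be the bit of the interval of stage $n$ that contains $0$. The $\phi$-name along an interval of type $a$ is a block of type $a$.

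Give an interval of stage $m$ a fixed type, toss independent fair coins for the bits of all its subintervals of lower stages, and place the origin uniformly in it. A weak limit point as $m\to\infty$ is an invariant measure for which $(b_n\circ T^{jh_n})_{j\in\ZZ}$ is a sequence of independent fair bits, for each $n$. Thus
\begin{equation}\label{eq:bits}
h(T^{h_n},b_n)=\log2\qquad\text{for all }n.
\end{equation}
This entropy is the average of its values on the $T$-ergodic components, and it never exceeds $\log2$. So \eqref{eq:bits} holds on almost every component, and we fix one such component.

The position of $0$ in its interval of stage $n$ is uniformly distributed and periodic in time. The types of all stages up to $n$ are determined by those of stage $n$ and the lower bits. The factor that they generate therefore has entropy at most $h_n^{-1}\log|\Sigma_n|+\sum_{i<n}h_i^{-1}\log2$. This is bounded in $n$, so $h(T)<\infty$.

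\begin{proof}[Proof of Theorem~\ref{thm:stacks}]
Let $(X,\mu,T)$ now denote an ergodic extension of this system. Suppose that it is Kakutani equivalent to $T'=Z\times B$ with $h(Z)=0$. We use the notation of Subsection~\ref{ssec:spacers}.

For $y=(z,\omega)\in X'$, let $v(y)$ be the $\phi$-name of $\pi'y$ of length $\ell'(y)$. Apply Proposition~\ref{prop:concentration} to $v$ with $\veps=\kappa'/2$. The word $V_N(y)$ is the $\phi$-name of $\pi'y$ of length $\ell'_N(y)$. Take $N=\lceil\beta_n^{1/2}h_n\rceil$, so that
\[N\to\infty,\qquad\beta_nh_n=o(N),\qquad N=o(h_n).\]
Let $E_n$ be the set of $y\in G_N$ such that $\ell'_N(y)\ge\kappa'N/2$ and $[0,\ell'_N(y))$ lies in a single interval of stage $n$ of $\pi'y$. By the ergodic theorem and $\pi'_*\mu'\ll\mu$, we have $\mu'(E_n)\to1$.

If $y_0,y_1\in E_n$ and $b_n(\pi'y_0)\ne b_n(\pi'y_1)$, then for large $n$ Proposition~\ref{prop:separation} gives
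\[d(V_N(y_0),V_N(y_1))\ge\tfrac34\kappa'N-2\beta_nh_n>\veps N.\]
Hence, for every $z$, one of the two sets
\[\{\omega:(z,\omega)\in E_n,\ b_n(\pi'(z,\omega))=i\},\qquad i=0,1,\]
has measure below $e^{-cN}$. Let $f_n(z)$ be the index of the larger set, with ties resolved as $0$. As a function on $X'$, it satisfies
\begin{equation}\label{eq:determined}
h(T',f_n)=0,\qquad\mu'(f_n\ne b_n\circ\pi')\to0.
\end{equation}

Now apply Proposition~\ref{prop:sampling} to $f_n$ with the gap $h_n$, and put $D=D_{h_n}$. The densities of the measures $((T')^u\pi)_*\mu$ are translates of one integrable function, so they are uniformly integrable. By \eqref{eq:determined}, with probability tending to $1$,
\[\hat f_n(x,u)=b_n\big(\pi'(T')^u\pi x\big).\]
Write $\pi'\pi x=T^{i(x)}x$. Then $\pi'(T')^u\pi x=T^jx$ with $0\le j\le i(x)+\ell'_D(\pi x)$, and this bound is $o(h_n)$ almost surely. So $0$ and $j$ lie in the same interval of stage $n$ with probability tending to $1$. It follows that $\PP(\hat f_n\ne b_n)\to0$. By \eqref{eq:bits},
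\[\log2=h(\wT_{h_n},b_n)\le\eta_{h_n}+H(b_n\mid\hat f_n)\longrightarrow0,\]
a contradiction.
\end{proof}

\section{Cancellation of Bernoulli factors}\label{sec:cancel}

An equivalence between $T\times B$ and $T'\times B'$ interlaces the names of $T$ with those of $T'$ in a random way. When both entropies vanish, we show that each name determines the other up to a small error in $d$. We then remove the randomness from the interlacing, one side at a time.

\subsection{Interlacings}

Let $T,T'$ be aperiodic and ergodic of zero entropy. By Krieger's theorem we may take them to be the shifts on $(\Sigma^\ZZ,\mu)$ and $((\Sigma')^\ZZ,\mu')$, where $\Sigma$ and $\Sigma'$ are disjoint finite alphabets. Let $\sigma$ be the shift on $(\Sigma\sqcup\Sigma')^\ZZ$, let $C=\{w:w_0\in\Sigma\}$, and let $C'$ be its complement. For $0<p<1$, the ergodic measures $\lambda$ with $\lambda(C)=p$ form a Polish space $\cE_p$ in the weak topology.

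For $\lambda\in\cE_p$, almost every $w\in C$ has a unique decomposition
\[w=\cdots x_{-1}v_{-1}\,x_0v_0\,x_1v_1\cdots,\qquad x_i\in\Sigma,\quad v_i\in(\Sigma')^*,\]
with $x_0$ at the origin. Under the conditional measure $\lambda_C$, the process $(x_i,v_i)$ is stationary and ergodic, and it generates the induced system $\sigma_C$. Write $x=(x_i)$ and $V_N=v_0\cdots v_{N-1}$. Exchanging the alphabets defines $x'$, $v_i'$ and $V_N'$ on $C'$.

Convergence in $\cE_p$ is equivalent to convergence of the finite-dimensional distributions of $(x_i,v_i)$. Indeed, a cylinder of this process is a clopen subset of $C$. Conversely, the probability of a cylinder of $w$ is a countable nonnegative combination of cylinder probabilities of $(x_i,v_i)$. Fatou's lemma gives one inequality in the limit, and equality follows by summing over the cylinders of a given length.

\begin{defn}
A measure $\lambda\in\cE_p$ is an \emph{interlacing} if $x$ has law $\mu$ under $\lambda_C$ and $x'$ has law $\mu'$ under $\lambda_{C'}$. It is \emph{coarsely deterministic} if for every $\veps>0$ there are measurable maps $\Phi_N:\Sigma^\ZZ\to(\Sigma')^*$ with
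\[\lambda_C\big(d(V_N,\Phi_N(x))>\veps N\big)\to0,\]
and the same holds with the alphabets exchanged.
\end{defn}

By the above description of convergence, the interlacings form a closed subset of $\cE_p$. Define
\[e(\lambda)=\inf_g\lambda_C\big(v_0\ne g(x)\big),\]
where $g$ runs over the measurable maps $\Sigma^\ZZ\to(\Sigma')^*$, and define $e'(\lambda)$ symmetrically. It is enough to use maps $g$ that depend on finitely many coordinates, so $e$ and $e'$ are upper semicontinuous. If $\lambda$ is an interlacing with $e(\lambda)=0$, then every $v_i$ is a function of $x$, and hence $\sigma_C\cong T$.

\begin{prop}\label{prop:start}
If $T\times B$ and $T'\times B'$ are Kakutani equivalent, then some $\cE_p$ contains a coarsely deterministic interlacing.
\end{prop}

\begin{proof}
Let $R$ be the automorphism of Subsection~\ref{ssec:spacers} which induces both products. Label its points by the zeroth coordinate in $\Sigma$ or $\Sigma'$. The law of the $R$-names is an interlacing. By symmetry it suffices to check the condition on $C$, where we regard $v_0$ and $V_N$ as functions of a point $(x,\omega)$ of $T\times B$.

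Given $\veps$, take $c$ and $G_N$ from Proposition~\ref{prop:concentration} for $v=v_0$. The word $V_N$ is the $T'$-name of $\pi(x,\omega)$ of length $\ell_N$, and $\ell_N\le2\kappa N$ with probability tending to $1$. By \ref{W1}, there are sets of $e^{o(N)}$ words which contain $V_N$ with probability tending to $1$.

Call a word $u$ \emph{heavy for $x$} if
\[\PP\{\omega:(x,\omega)\in G_N,\ V_N(x,\omega)=u\}\ge e^{-cN}.\]
The probability that $V_N(x,\omega)$ is not heavy for $x$ is at most $o(1)+e^{o(N)-cN}$, which tends to $0$. By Proposition~\ref{prop:concentration}, any two words that are heavy for $x$ are within distance $\veps N$. So we may let $\Phi_N(x)$ be the first heavy word in a fixed enumeration, or the empty word if there is none.
\end{proof}

\subsection{Fixing a sample of the spacers}

\begin{prop}\label{prop:freeze}
Every coarsely deterministic interlacing $\lambda\in\cE_p$ is a limit of coarsely deterministic interlacings $\lambda_n\in\cE_p$ with $e(\lambda_n)\to0$.
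\end{prop}

\begin{proof}
Fix $k\ge1$ and $\veps>0$, and take the maps $\Phi_N$ for this $\veps$. Call a tuple $(u_0,\dots,u_{N-1})$ of words over $\Sigma'$ \emph{suitable for $x$} if
\begin{enumerate}[label=(\alph*)]
\item the empirical distribution of $k$-blocks in $(x_i,u_i)_{i<N}$ is within $\veps$, in total variation, of the law of $(x_i,v_i)_{i<k}$; and
\item $d(u_0\cdots u_{N-1},\Phi_N(x))\le\veps N$.
\end{enumerate}
Let $G\subseteq C$ be the event that $(v_0,\dots,v_{N-1})$ is suitable for $x$. By the ergodic theorem and coarse determinism, we can fix $N>k/\veps$ with $\lambda_C(G)>1-\veps$. For each $x$, let $(u_j(x))_{j<N}$ be the first suitable tuple in a fixed enumeration, or a tuple of empty words if there is none. On $G$ a suitable tuple exists, and
\begin{equation}\label{eq:template}
d\big(u_0(x)\cdots u_{N-1}(x),V_N\big)\le2\veps N.
\end{equation}

Take a Rokhlin tower for $T$ of height $N$ and measure greater than $1-\veps$. One of its $N$ levels, say $F$, satisfies $\lambda_C(\{x\in F\}\setminus G)<\veps/N$. Consider the intervals $[i,i+N)$ for which $T^ix\in F$ and $\sigma_C^iw\in G$. They are disjoint, and they cover a proportion at least $1-2\veps$ of the indices.

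On each such interval, we cut the word $v_i\cdots v_{i+N-1}$ afresh into $N$ pieces $\tilde v_i,\dots,\tilde v_{i+N-1}$, so that
\[\tilde v_{i+j}=u_j(T^ix)\quad\text{for all but at most }2\veps N\text{ values of }j.\]
This is possible by \eqref{eq:template}: start from the pieces $u_j(T^ix)$, and note that each insertion or deletion alters only one piece. We use the first such cutting in a fixed enumeration. Outside the intervals, put $\tilde v_i=v_i$.

Replacing the $v_i$ by the $\tilde v_i$ permutes the letters of $w$ within disjoint finite segments, by a measurable rule that commutes with the shift. It preserves the order of the letters from $\Sigma$ and the order of the letters from $\Sigma'$. Moving the origin to the next letter in the new order defines an automorphism $\tilde\sigma$ with the same orbits as $\sigma$. Hence $\tilde\sigma$ preserves $\lambda$ and is ergodic. It induces the same maps as $\sigma$ on $C$ and on $C'$. The law $\tilde\lambda$ of its names is therefore an interlacing in $\cE_p$, whose process on $C$ is $(x_i,\tilde v_i)$.

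We check that $\tilde\lambda$ is coarsely deterministic. Let $b(w)$ be the length of the permuted segment containing the origin, or $0$ if there is none. The words $V_n$ and $\tilde V_n=\tilde v_0\cdots\tilde v_{n-1}$ differ only at their ends, and
\[d(V_n,\tilde V_n)\le b(w)+b(\sigma_C^nw).\]
The right side is $o(n)$ in probability, and the sequence $x$ is unchanged. So the condition on $C$ passes from $\lambda$ to $\tilde\lambda$. The same argument applies on $C'$.

Finally, define $g(T^jx)=u_j(x)$ for $x\in F$ and $0\le j<N$, and let $g$ be empty elsewhere. Then $\tilde v_0=g(x)$ with probability at least $1-4\veps$, so $e(\tilde\lambda)\le4\veps$. By (a), the laws of $(x_i,\tilde v_i)_{i<k}$ and $(x_i,v_i)_{i<k}$ differ by $O(k\veps)$ in total variation, with an absolute constant. Taking $k=n$ and $\veps=n^{-2}$ gives the required sequence.
\end{proof}

\subsection{Proof of the cancellation theorem}

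\begin{proof}[Proof of Theorem~\ref{thm:cancel}~\ref{cancel.1}]
Take $p$ from Proposition~\ref{prop:start}, and let $\cJ$ be the closure in $\cE_p$ of the coarsely deterministic interlacings. It is a nonempty Polish space consisting of interlacings. For each $k$, the set $\{e<1/k\}$ is open in $\cJ$ by upper semicontinuity, and dense by Proposition~\ref{prop:freeze}. By symmetry, so is $\{e'<1/k\}$.

Baire's theorem now gives $\lambda\in\cJ$ with $e(\lambda)=e'(\lambda)=0$. The ergodic system $(\sigma,\lambda)$ induces a copy of $T$ on $C$ and a copy of $T'$ on $C'$. Both are Kakutani equivalent to it, and hence to each other.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cancel}~\ref{cancel.2}]
Let $h=h(T)=h(T')$. We may assume that $h(B)>0$. If $h=+\infty$, then by \ref{F3} each of $T,T'$ has a direct factor which is a Bernoulli shift of infinite entropy. Ornstein's theorem gives $T\times B\cong T$ and $T'\times B'\cong T'$, and we are done.

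Let $0<h<+\infty$. By \ref{F3}, write $T=T_1\times B_1$ and $T'=T_1'\times B_1'$ with $h(T_1),h(T_1')<h/4$. The automorphisms $W=T\times B$ and $W'=T'\times B'$ induce a common automorphism $V$ on some sets $A$ and $A'$. Since $h(W)=h(W')\in(0,+\infty)$, Abramov's formula shows that $A$ and $A'$ have the same measure $a$. After inducing further, we may assume that
\[-a\log a-(1-a)\log(1-a)<h/4.\]

The factor of $W$ generated by $T_1$ and the set $A$ then has entropy below $h/2$. Its trace on $A$ is a factor of $V$ of entropy below $h/(2a)$. The same holds for $T_1'$ and $A'$. Together, the two traces generate a factor $\cH_0$ of $V$ with
\[h(V|_{\cH_0})<h/a<h(V).\]
Choose a finite partition $\xi$ with $h(V,\xi)>h/a$, and deform it continuously to the trivial partition. The entropy of the factor generated by $\cH_0$ and this partition varies continuously. So there is a factor $\cH\supseteq\cH_0$ of entropy exactly $h/a$.

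The return time of $W$ to $A$ is $\cH$-measurable. The tower over $V|_\cH$ with this height function is a factor of $W=T_1\times(B_1\times B)$ which contains $T_1$ and has entropy $h$. By \ref{F4} and Ornstein's theorem, it is isomorphic to $T_1\times B_1=T$. In the same way, the tower over $V|_\cH$ given by the return time to $A'$ is isomorphic to $T'$. Thus $T$ and $T'$ both induce $V|_\cH$.
\end{proof}

\begin{rem}
The assumption $h(B)=h(B')<+\infty$ in part~\ref{cancel.2} is what forces $A$ and $A'$ to have equal measure. We make no claim about cancelling a Bernoulli shift of infinite entropy from systems of finite positive entropy.
\end{rem}

\end{document}
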